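\documentclass[aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\on}{^{\otimes n}}
\newcommand*{\ind}[1]{\mathbf{1}[#1]}
\newcommand*{\Overlap}{\textsf{\textit{Overlap}}}
\newcommand*{\Robust}{\textsf{\textit{Robust}}}
\newcommand*{\RobustN}{\ensuremath{\textsf{\textit{Robust}}_N}}
\newcommand*{\Consistent}{\textsf{\textit{Consistent}}}
\newcommand*{\Weak}{\textsf{\textit{WeaklyConsistent}}}
\newcommand*{\BornF}{\textsf{\textit{BornF}}}

\begin{document}

\title{Any consistent norm yields the Born rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

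\begin{abstract}
Frauchiger and Renner derived the frequentist Born rule from two non-probabilistic postulates: (i)~outcomes that have no overlap with the state do not occur; (ii)~what a theory allows is stable under small perturbations of the state. They measure perturbations in the Hilbert norm, in which the distance to a state without overlap is just the Born amplitude. We show that this norm need not be assumed. For an arbitrary norm, the two postulates either exclude every possible course of some experiment, or they imply the Born rule. In the second case, for all frequency tests on identically prepared systems, the distance to a state without overlap equals the Born amplitude up to a logarithmic factor. We also determine exactly which sets of measurements force the Born rule in this way. For a qubit, any two incompatible measurements do.
\end{abstract}

\maketitle

\section{Introduction}

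According to the Born rule, a measurement on a system in state $\psi$ gives the outcome associated with a projector $\pi$ with probability
\begin{equation} \label{eq_Born}
  p = \|\pi\psi\|^2 \ . \tag{$\star$}
\end{equation}
Frauchiger and Renner~\cite{FR} proposed to replace this rule by two postulates that do not mention probabilities.
\begin{itemize}
\item \Overlap{}: An outcome whose projector annihilates the state does not occur.
\item \Robust{}: An account of an experiment that the theory allows is still allowed after a sufficiently small perturbation of the states.
\end{itemize}
Their main theorem says that these imply the frequentist reading of~\eqref{eq_Born}.
\begin{itemize}
\item \BornF{}: If the preparation and measurement are repeated indefinitely, the relative frequency of the outcome reaches a threshold $\theta>p$ only finitely often.
\end{itemize}

The theorem has a third ingredient, which is the meaning of ``small''. In~\cite{FR}, perturbations of the joint state $\Psi$ of all measured systems are quantified by the Hilbert norm. In this norm, the distance from $\Psi$ to the vectors annihilated by a projector $\Pi$ is $\|\Pi\Psi\|$. The two postulates therefore amount to ruling out outcomes whose Born weight tends to zero, and one may suspect that~\eqref{eq_Born} was put in with the norm. The suspicion has a concrete basis. If one measures in a fixed basis and uses the $\ell^q$-norm of the coefficients instead, the same argument gives frequencies proportional to the $q$th powers of their moduli. The equivalence of norms in finite dimensions is of no help, since the number of systems is unbounded.

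Here we remove this ingredient. Let $N$ be \emph{any} norm on the joint states, and let \RobustN{} be the robustness postulate with $N$ in place of the Hilbert norm. We assume no symmetry of $N$, no compatibility with tensor products, and no relation between its values for different numbers of systems. We only ask that the postulates do not contradict themselves.
\begin{itemize}
\item \Consistent{}: In an experiment where systems are measured individually and the number of hits is compared with a threshold, the postulates do not exclude every assignment of outcomes.
\end{itemize}
Our main result is that, for every norm $N$,
\begin{equation} \label{eq_claim1}
  \Overlap \wedge \RobustN \wedge \Consistent \implies \BornF \ .
\end{equation}
The Hilbert norm is consistent, so the theorem of~\cite{FR} is a special case. We prove~\eqref{eq_claim1} in Section~\ref{sec_freq}, using the framework of Section~\ref{sec_frame}. The proof gives a two-sided estimate, which shows that all consistent norms exclude exactly the same accounts of such experiments on identically prepared systems.

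The $\ell^q$ example shows that consistency for a single measurement is not enough. For a finite-dimensional system we determine what is. Call a set $\cM$ of projectors \emph{connecting} if the phase shifts $e^{i\alpha\pi}$, with $\pi\in\cM$, can be composed to turn any state into any other. Then
\begin{equation} \label{eq_claim2}
  \text{$\cM$ is connecting} \iff \text{every norm that is consistent on $\cM$ yields \BornF{}} \ .
\end{equation}
This is proved in Section~\ref{sec_few}. There we also show that the Born frequencies are forced for almost all states even if consistency is demanded only for identically prepared systems, and that the inner product itself can be recovered from consistency. Section~\ref{sec_bayes} draws the consequence for the Bayesian reading of~\eqref{eq_Born}.

\section{Related work}

The idea of obtaining~\eqref{eq_Born} from the smallness of the components of $\psi\on$ with deviating frequencies was developed by D.~Finkelstein~\cite{Fink63}, Hartle~\cite{Hartle}, and Farhi, Goldstone and Gutmann~\cite{FGG}; see~\cite{VanWesep,LN} for later versions. Aharonov and Reznik~\cite{AR} added a stability assumption, which J.~Finkelstein~\cite{Fink02} applied directly to the state before the measurement. Buniy, Hsu and Zee~\cite{BHZ} appealed instead to a discrete state space. The work closest to ours is~\cite{FR}, from which we take the framework and both postulates. All of these arguments measure size by means of the inner product.

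Caves and Schack~\cite{CS} argued that such derivations are circular. They showed that other measures on outcome sequences give other frequencies, and that the assumption of non-contextual limiting frequencies leads back to Gleason's theorem~\cite{Gleason}. Derivations of that type, as well as the operational one of Masanes, Galley and M\"uller~\cite{MGM}, start from an assignment of probabilities (see~\cite{Zhang} on the role of additivity). We assume neither such an assignment nor the existence of limiting frequencies, and our result covers a qubit with only two measurements. Caves and Schack also object that statements about infinite runs do not constrain finite ones. Our result does not address that objection.

Rules based on $\ell^q$-norms have been discussed by Saunders~\cite{Saunders}, Aaronson~\cite{Aaronson} and Ara\'ujo~\cite{Araujo}. The usual reason to reject them is that, for $q\neq2$, the only linear maps preserving the norm are permutations combined with phases~\cite{Aaronson}. Section~\ref{sec_few} builds on the same idea that a large group fixes the norm. The difference is that we do not require any transformation to preserve $N$. We derive an approximate invariance from the requirement that measurements have outcomes. That the choice of metric matters in unbounded dimension has recently been stressed by Hausmann and Renner~\cite{HR}, who showed that natural metrics on quantum states disagree about which sequences approach a given set.

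Several of our tools are classical: summation by parts as in the theory of well-bounded operators~\cite{Dowson}, the exponential tilting behind the Chernoff--Hoeffding bound~\cite{Hoeffding}, Mahler's use of Jensen's formula~\cite{Mahler}, and compactness of subharmonic functions~\cite{Hormander}. In control theory, the property that we call connecting is known as pure-state controllability~\cite{AD}.

\section{Robustness without a preferred norm} \label{sec_frame}

In the framework of~\cite{FR}, a \emph{theory} is a rule that forbids certain \emph{stories}. The content of a story about an experiment is its \emph{plot}, the set of events that occur according to it. We take each story to concern one experiment.

Let $\cK$ be the complex Hilbert space of a single system, let $\cH=\bigoplus_{n}\cK\on$, and let $N$ be an arbitrary norm on the vector space $\cH$.\footnote{It suffices that $N$ is defined on a subspace that contains all product vectors and is invariant under the counting projectors defined below, such as the finite linear combinations of product vectors. All states are then taken from that subspace.} We write $\|\cdot\|_N$ for the corresponding operator norm. The symbol $\|\cdot\|$ and the term ``unit vector'' always refer to the Hilbert norm.

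An \emph{event} is a pair $(\Psi,\Pi)$, consisting of the prepared state, normalised so that $N(\Psi)=1$, and the projector of the observed outcome. For any other non-zero $\Psi$, we let $(\Psi,\Pi)$ stand for $(\Psi/N(\Psi),\Pi)$. The measurement setting may vary from event to event. The distance between $(\Psi,\Pi)$ and $(\Psi',\Pi')$ is $N(\Psi-\Psi')$ if $\Pi=\Pi'$, and infinite otherwise. The distance between two plots is the associated Hausdorff distance. The inner product thus serves only to say which projectors are measurements.

\subsection*{Postulates \Overlap{} and \RobustN{}}

\begin{quote}
A theory satisfies \Overlap{} if it forbids every story whose plot contains an event $(\Psi,\Pi)$ with $\Pi\Psi=0$.

It satisfies \RobustN{} if the set of stories it forbids is closed with respect to the distance between their plots.
\end{quote}

We call a plot \emph{excluded} if it is a limit of plots that contain an event with $\Pi\Psi=0$. A theory that satisfies both postulates forbids all stories with an excluded plot.\footnote{As in the proof of Theorem~1 of~\cite{FR}, this presupposes that the approximating plots can be told as stories. For each story only countably many are needed.} Conversely, the theory $T_N$ that forbids just these stories satisfies both postulates. So the content of the postulates is the set of excluded plots. To describe it, define the \emph{margin} of an event by
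\begin{equation} \label{eq_margin}
  \mu(\Psi,\Pi) = \inf_{\Phi:\ \Pi\Phi=0} \frac{N(\Psi-\Phi)}{N(\Psi)} \ .
\end{equation}
Taking $\Phi=\Psi-\Pi\Psi$ for the upper bound, and using $\Pi\Psi=\Pi(\Psi-\Phi)$ for the lower bound, we have for $\Pi\neq0$
\begin{equation} \label{eq_sandwich}
  \frac{1}{\|\Pi\|_N}\,\frac{N(\Pi\Psi)}{N(\Psi)} \leq \mu(\Psi,\Pi) \leq \frac{N(\Pi\Psi)}{N(\Psi)} \ .
\end{equation}

\begin{lemma} \label{lem_margin}
A plot is excluded if and only if the margins of its events have infimum zero.
\end{lemma}

\begin{proof}
Suppose the plot contains an event $(\Psi,\Pi)$ with margin below $\varepsilon<1$. Then there is $\Phi\neq0$ with $\Pi\Phi=0$ and $N(\Psi-\Phi)<\varepsilon$. Replacing $\Psi$ by $\Phi/N(\Phi)$ in this event moves the plot by less than $2\varepsilon$. Conversely, if the plot has distance less than $\varepsilon$ from one containing $(\Phi,\Pi)$ with $\Pi\Phi=0$, then it contains an event $(\Psi,\Pi)$ with $N(\Psi-\Phi)<\varepsilon$.
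\end{proof}

\section{Retrieving the frequentist rule from any norm} \label{sec_freq}

In this section we define the remaining terms of claim~\eqref{eq_claim1} and prove it. Suppose that each of $n$ systems is measured with $\{\pi,\id-\pi\}$. The number of hits corresponds to the operator $S=\sum_{i=1}^n\pi^{(i)}$ on $\cK\on$, where $\pi^{(i)}$ acts on the $i$th system. Note that $e^{\zeta S}=(e^{\zeta\pi})\on$ for $\zeta\in\mathbb{C}$. We write $\ind{\cdot}$ for spectral projectors. For $0\leq k\leq n$, the \emph{counting projector}
\begin{equation*}
  E^{\pi}_{n,k} = \ind{S\geq k}
\end{equation*}
represents the outcome ``there were $n$ systems and at least $k$ hits''. It is zero on the other summands of $\cH$.

\subsection*{Property \Consistent{}}

\begin{quote}
The norm $N$ satisfies \Consistent{} if no plot is excluded that consists only of events $(\Psi,E)$, where $E$ is a counting projector and $E\Psi=\Psi$.
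\end{quote}

If this fails, there is a sequence of preparations $\Psi_j$ and tests $\{E_j,\id-E_j\}$ for which nothing can happen. The plot in which all tests give $E_j$ is excluded, and every other assignment of outcomes violates \Overlap{}.

\begin{lemma} \label{lem_bounded}
$N$ is consistent if and only if there is a constant $C$ such that $\|E\|_N\leq C$ for all counting projectors $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_margin}, consistency means that all events with $E\Psi=\Psi$ have margin at least some $c>0$. Suppose this holds, and let $E\Xi\neq0$. Inserting $\Psi=E\Xi$ and $\Phi=E\Xi-\Xi$ in~\eqref{eq_margin} gives $N(\Xi)\geq c\,N(E\Xi)$. The converse follows from~\eqref{eq_sandwich}.
\end{proof}

For a consistent norm, \eqref{eq_sandwich} shows that on any state one of the two outcomes of a test $\{E,\id-E\}$ has margin at least $1/(2+2C)$. The definition is thus equivalent to the one given in the introduction.

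\subsection*{Postulate \BornF{}}

The following is the formulation of~\cite{FR} in our notation. It allows superpositions of different numbers of systems.

\begin{quote}
A theory satisfies \BornF{} if, for every unit vector $\psi\in\cK$, projector $\pi$ and threshold $\theta\in(\|\pi\psi\|^2,1]$, it forbids each story whose plot contains, for infinitely many $n$, an event $(\Psi,E^\pi_{n,\lceil\theta n\rceil})$ with $\Psi$ of the form $\sum_m c_m\psi^{\otimes m}$.
\end{quote}

\subsection*{Claim~\eqref{eq_claim1}}

\begin{theorem} \label{thm_main}
Let $N$ be a consistent norm. Then every theory that satisfies \Overlap{} and \RobustN{} satisfies \BornF{}. Moreover, there is a constant $A$, depending only on the constant $C$ of Lemma~\ref{lem_bounded}, such that
\begin{equation} \label{eq_main}
  \frac{a}{A\ln(e/a)} \leq \mu(\psi\on,E) \leq A\,a\ln(e/a)
\end{equation}
for all $n$, all unit vectors $\psi$ and all counting projectors $E$ with Born amplitude $a=\|E\psi\on\|>0$.
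\end{theorem}

The difficulty is that $N$ may a priori give very different sizes to different product states. The proof bounds the tails of $\psi\on$ in terms of the sizes of nearby product states, and then bounds these sizes in terms of the tails. Since the second bound depends only logarithmically on the first, the two together give an estimate that is independent of $n$.

\begin{proof}
Let $E=E^\pi_{n,k}$, $p=\|\pi\psi\|^2$ and
\begin{equation*}
  \rho = N(E\psi\on)/N(\psi\on) \ .
\end{equation*}
By~\eqref{eq_sandwich}, the margin lies between $\rho/C$ and $\rho$, so it suffices to estimate $\rho$. Note that $C\geq1$. If $p\in\{0,1\}$ then $\rho=a\in\{0,1\}$, so we assume $0<p<1$. Write $\psi=\sqrt{p}\,e_1+\sqrt{1-p}\,e_0$ with unit vectors $e_1$ in the range and $e_0$ in the kernel of $\pi$, and let $\cV$ be their span. In Steps~1 to~4 we work in the finite-dimensional space $\cV\on$. There we use only that the counting projectors built from rank-one projectors on $\cV$ have operator norm at most $C$. The restriction of $E$ is one of them.

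\emph{Step 1: a Markov inequality.} Let $S$ be the number of hits for any rank-one projector on $\cV$. For $\sigma\geq0$ and an integer $0\leq m\leq n$,
\begin{equation*}
  \ind{S\geq m}\,e^{-\sigma(S-m)} = \ind{S\geq m} - \sum_{j=m+1}^{n}\bigl(e^{-\sigma(j-1-m)}-e^{-\sigma(j-m)}\bigr)\ind{S\geq j} \ .
\end{equation*}
The coefficients in the sum are non-negative and add up to at most $1$, so this operator has norm at most $2C$. We apply it to $e^{\sigma(S-m)}\Psi$ and take $m=\lceil y\rceil$. This gives
\begin{equation} \label{eq_markov}
  N\bigl(\ind{S\geq y}\Psi\bigr) \leq 2C\,N\bigl(e^{\sigma(S-y)}\Psi\bigr)
\end{equation}
for all $\Psi\in\cV\on$ and all real $y\geq0$, the case $y>n$ being trivial.

\emph{Step 2: comparing product states.} For unit vectors $\xi,\eta\in\cV$, put $\nu(\xi)=N(\xi\on)$, and let $\gamma(\xi,\eta)=\arccos|\langle\xi|\eta\rangle|$ be the angle between them. We claim that
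\begin{equation} \label{eq_harnack}
  \nu(\eta) \leq \bigl(1+B_0\sqrt{n}\,\gamma(\xi,\eta)\bigr)\,\nu(\xi) \ , \qquad B_0 = 1+4C\bigl(1+\ln(8C)\bigr) \ .
\end{equation}
Let $W\geq1$ be the maximum of $\nu(\eta)/\nu(\xi)$ over all pairs with angle at most $1/\sqrt{n}$. It is finite by compactness.

Fix any pair $\xi,\eta$, with angle $\gamma$. After changing the phase of $\eta$, we have $\eta=\cos\gamma\,\xi+i\sin\gamma\,\chi$ for a unit vector $\chi\in\cV$ orthogonal to $\xi$. Let $X=|\xi\rangle\langle\chi|+|\chi\rangle\langle\xi|$ and $Y=n^{-1/2}\sum_iX^{(i)}$. Then $\eta=e^{i\gamma X}\xi$, so that
\begin{equation*}
  \eta\on = e^{isY}\xi\on \ , \qquad s=\sqrt{n}\,\gamma \ .
\end{equation*}
The vectors $e^{\pm X/\sqrt{n}}\xi=\cosh(1/\sqrt{n})\,\xi\pm\sinh(1/\sqrt{n})\,\chi$ have squared Hilbert norm $\cosh(2/\sqrt{n})\leq e^{2/n}$. Their angle with $\xi$ is $\arctan\tanh(1/\sqrt{n})\leq1/\sqrt{n}$. Hence $N(e^{\pm Y}\xi\on)\leq eW\nu(\xi)$. Moreover, $\pm Y=(2S_\pm-n)/\sqrt{n}$, where $S_\pm$ is the number of hits for the rank-one projector $(\id\pm X)/2$. The bound $C$ on counting projectors, and~\eqref{eq_markov} with $\sigma=2/\sqrt{n}$, therefore give
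\begin{equation} \label{eq_tails}
  N\bigl(\ind{\pm Y\geq t}\,\xi\on\bigr) \leq C\min\{1,\,2eWe^{-t}\}\,\nu(\xi) \qquad (t\geq0) \ .
\end{equation}
Next we use the identity
\begin{equation*}
  e^{isY} = \id + is\int_0^\infty\Bigl(e^{ist}\,\ind{Y\geq t}-e^{-ist}\,\ind{-Y\geq t}\Bigr)dt \ ,
\end{equation*}
which can be checked on each eigenspace of $Y$. The minimum in~\eqref{eq_tails} has integral $2+\ln(2W)$. Applying the identity to $\xi\on$, we obtain
\begin{equation*}
  \nu(\eta) \leq (1+Bs)\,\nu(\xi) \ , \qquad B=2C\bigl(2+\ln(2W)\bigr) \ .
\end{equation*}
This holds for all pairs, including those that define $W$, for which $s\leq1$. Thus $W\leq1+B$. With the inequality $\ln y\leq y/(8C)+\ln(8C)-1$, it follows that
\begin{equation*}
  B \leq 2C\bigl(2+\ln(2+2B)\bigr) \leq 2C\bigl(1+\ln(8C)\bigr)+\tfrac12(1+B) \ .
\end{equation*}
Hence $B\leq B_0$, which proves~\eqref{eq_harnack}.

\emph{Step 3: the upper bound.} We show that
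\begin{equation} \label{eq_upper}
  \rho \leq A_0\,a\ln(e/a) \ , \qquad A_0=12\,CB_0 \ .
\end{equation}
The number $a^2$ is a binomial tail, for which we use Lemma~\ref{lem_binomial} in the appendix. If $k\leq np$ then $a^2\geq\frac12$, and~\eqref{eq_upper} follows from $\rho\leq C$. So let $q=k/n>p$, and define
\begin{equation*}
  D = q\ln\frac{q}{p}+(1-q)\ln\frac{1-q}{1-p} \ , \qquad x=\sqrt{nD} \ , \qquad \eta=\sqrt{q}\,e_1+\sqrt{1-q}\,e_0 \ .
\end{equation*}
Choose $\sigma>0$ with $e^{2\sigma}=\frac{q(1-p)}{p(1-q)}$, taking the limit $\sigma\to\infty$ if $q=1$. Then $e^{\sigma(\pi-q)}\psi=e^{-D/2}\eta$, and so $e^{\sigma(S-k)}\psi\on=e^{-x^2/2}\eta\on$. The angle $\gamma$ between $\psi$ and $\eta$ satisfies
\begin{equation*}
  e^{-\gamma^2/2} \geq \cos\gamma = \sqrt{pq}+\sqrt{(1-p)(1-q)} \geq e^{-D/2} \ ,
\end{equation*}
where the last step is the inequality of arithmetic and geometric means with weights $q$ and $1-q$. Hence $\sqrt{n}\,\gamma\leq x$. Now~\eqref{eq_markov} and~\eqref{eq_harnack} yield
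\begin{equation*}
  \rho \leq 2C\,(1+B_0x)\,e^{-x^2/2} \ .
\end{equation*}
By Lemma~\ref{lem_binomial}, $e^{-x^2/2}\leq2a\sqrt{1+x}$ and $1+x^2/2\leq\ln(e/a)$. Since $(1+x)^{3/2}\leq(1+x)^2\leq3(1+x^2/2)$, we arrive at~\eqref{eq_upper}.

\emph{Step 4: the lower bound.} Consider the dual norm $N^*(\Phi)=\max\{|\langle\Phi|\Xi\rangle|:\Xi\in\cV\on,\ N(\Xi)=1\}$ on $\cV\on$. Counting projectors are self-adjoint, so their operator norms with respect to $N^*$ are also at most $C$. Therefore~\eqref{eq_upper} holds for $N^*$ too. With $\Psi=\psi\on$, this gives
\begin{equation*}
  a^2 = \langle E\Psi|E\Psi\rangle \leq N(E\Psi)\,N^*(E\Psi) \leq \rho\cdot A_0\,a\ln(e/a)\cdot N(\Psi)\,N^*(\Psi) \ .
\end{equation*}
The product $N(\Psi)N^*(\Psi)$ is the operator norm of $|\Psi\rangle\langle\Psi|$. This operator is itself a counting projector, namely the one for $n$ hits of $|\psi\rangle\langle\psi|$. So the product is at most $C$, and $\rho\geq a/(CA_0\ln(e/a))$. We have proved~\eqref{eq_main} with $A=C^2A_0$.

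\emph{Step 5: frequencies.} Let $\theta>p$, $E=E^\pi_{n,\lceil\theta n\rceil}$ and $\Psi=\sum_mc_m\psi^{\otimes m}$. If $p=0$, the event $(\Psi,E)$ has margin zero. Otherwise we use $E\Psi=c_nE\psi\on$ and $c_n\psi\on=E^\pi_{n,0}\Psi$, which give
\begin{equation} \label{eq_superpos}
  \mu(\Psi,E) \leq \rho\,\frac{N(c_n\psi\on)}{N(\Psi)} \leq C\rho \ .
\end{equation}
By Lemma~\ref{lem_binomial}, $a\leq e^{-n(\theta-p)^2}$. So by~\eqref{eq_upper} the margin tends to zero as $n\to\infty$, uniformly in the coefficients $c_m$. Lemma~\ref{lem_margin} now gives \BornF{}.
\end{proof}

The estimate~\eqref{eq_main} says more than \BornF{}. A plot consisting of events $(\psi\on,E)$, in which $\psi$, $n$ and $E$ may all vary, is excluded \emph{if and only if} the Born amplitudes of its events have infimum zero. For example, fix $\psi$ and $\pi$ with $0<p<1$. By the de Moivre--Laplace theorem, the plot that reports at least $k_n\leq n$ hits for each $n$ is excluded precisely when $(k_n-np)/\sqrt{n}$ is unbounded above. Every consistent norm thus also reproduces the usual scale of fluctuations.

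One might think that a consistent norm is simply the Hilbert norm in disguise. This would be so if we demanded consistency for \emph{all} projectors on $\cK\on$, including those of entangled measurements. Reflections would then have norm at most $1+2C$, and any two unit vectors are related, up to a phase, by a reflection. With counting projectors alone it is false. For $\cK=\mathbb{C}^2$ and $\Psi\in\cK\on$, let
\begin{equation*}
  N(\Psi) = \Bigl(\int|\langle\varphi\on|\Psi\rangle|^4\,d\varphi\Bigr)^{1/4}+\|\Psi_\perp\| \ ,
\end{equation*}
where $d\varphi$ is the normalised uniform measure on unit vectors and $\Psi_\perp$ is the component of $\Psi$ orthogonal to the symmetric subspace. Combine different $n$ by an $\ell^2$-sum. Applying $\ind{S\geq k}$ to $\Psi$ truncates the Fourier series of $\alpha\mapsto\langle\varphi\on|e^{i\alpha S}\Psi\rangle$. By the theorem of M.~Riesz, such truncations are uniformly bounded on $L^4$ of the circle. Averaging over $\varphi$ shows that $N$ is consistent. However, $N^4$ equals $1/(2n+1)$ on the states $\psi\on$, while its average over symmetric unit vectors is $2/((n+1)(n+2))$. Even on the symmetric subspaces, $N$ is therefore not uniformly equivalent to multiples of the Hilbert norm.

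\section{Reducing the set of experiments} \label{sec_few}

We now prove claim~\eqref{eq_claim2}. In this section $\cK$ is finite-dimensional, and $\cM$ is a set of projectors on $\cK$ that is closed under $\pi\mapsto\id-\pi$ and contains a projector other than $0$ and $\id$. We say that $N$ is \emph{consistent on} $\cM$ if \Consistent{} holds for the counting projectors with $\pi\in\cM$. Lemma~\ref{lem_bounded} applies to these with the same proof.

Let $G$ be the group generated by the phase shifts $e^{i\alpha\pi}$ with $\alpha\in\mathbb{R}$ and $\pi\in\cM$. It contains the global phases. The set $\cM$ is \emph{connecting} if $G$ acts transitively on the unit sphere of $\cK$. Any two non-commuting measurements of a qubit form a connecting set, since rotations of the Bloch sphere about two different axes generate all rotations. The phase shifts are only a mathematical device, and we do not assume that they can be carried out.

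\subsection*{Property \Weak{}}

\Consistent{} refers to eigenstates of counting projectors, which may be entangled. We can also restrict attention to identically prepared systems. For $L\in\mathbb{N}$, divide $[0,1]$ into $L$ disjoint intervals $J_1,\dots,J_L$ of equal length. Let $F_{n,j}=\ind{S/n\in J_j}$ be the projectors of an analyser that reports the interval containing the relative frequency.

\begin{quote}
The norm $N$ satisfies \Weak{} on $\cM$ if, for every unit vector $\psi$, every $\pi\in\cM$ and every $L$, there is a sequence $(j_n)$ such that the plot $\{(\psi\on,F_{n,j_n}):n\in\mathbb{N}\}$ is not excluded.
\end{quote}

No uniformity in $\psi$, $\pi$ or $L$ is required, and the sequence $(j_n)$ need not converge. Consistency on $\cM$ implies this property. Indeed, $\|F_{n,j}\|_N\leq2C$ in that case, so by~\eqref{eq_sandwich} some outcome has margin at least $1/(2CL)$.

We call $N$ \emph{regular} if $N(\psi\on)^{1/n}$ converges, uniformly on the unit sphere, to a function without zeros. This holds whenever $N(\psi\on)=N(\psi)^n$, that is, whenever copies of a normalised state are normalised.

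\subsection*{Claim~\eqref{eq_claim2}}

\begin{theorem} \label{thm_weak}
Let $\cM$ be connecting and let $N$ be weakly consistent on $\cM$. Then there are an infinite set $I\subseteq\mathbb{N}$ and a set $\Omega$ of unit vectors of full measure such that
\begin{equation} \label{eq_weak}
  \lim_{n\to\infty,\ n\in I}\mu\bigl(\psi\on,E^\pi_{n,\lceil\theta n\rceil}\bigr)=0
\end{equation}
for all $\psi\in\Omega$, all projectors $\pi$ on $\cK$ and all $\theta\in(\|\pi\psi\|^2,1]$. If $N$ is regular, or if it is consistent on $\cM$, one can take $I=\mathbb{N}$ and let $\Omega$ be the whole sphere. In the latter case, \Overlap{} and \RobustN{} imply \BornF{}.
\end{theorem}

Applied to $\pi$ and $\id-\pi$, the first statement shows that for almost every $\psi$ the postulates exclude any limiting frequency other than $\|\pi\psi\|^2$. For regular norms, one obtains \BornF{} for all preparations with a definite number of systems.

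\begin{proof}
Let $M_n$ be the maximum of $N(\psi\on)$ over unit vectors, and define on $\cK$
\begin{equation*}
  u_n(\psi) = \frac1n\ln\frac{N(\psi\on)}{M_n} \ .
\end{equation*}
Then $u_n(\lambda\psi)=u_n(\psi)+\ln|\lambda|$, and the maximum of $u_n$ on the unit sphere is $0$.

\emph{Step 1: it suffices that $u_n(\psi)\to0$.} Let $\psi$ be a unit vector and $\theta>\|\pi\psi\|^2$. The function $\sigma\mapsto e^{-\sigma\theta}\|e^{\sigma\pi}\psi\|$ has value $1$ and derivative $\|\pi\psi\|^2-\theta<0$ at zero. Fix $\sigma>0$ at which its value $r$ is below $1$. Writing $\langle\cdot\rangle_\alpha$ for the average over one period of $\alpha$, we have
\begin{equation*}
  \ind{S=j}\,\psi\on = \bigl\langle e^{-(\sigma+i\alpha)j}\,(e^{(\sigma+i\alpha)\pi}\psi)\on\bigr\rangle_\alpha \ .
\end{equation*}
For $j\geq\theta n$, the vector being averaged has $N$-norm at most $M_nr^n$. Summing over $j$ gives
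\begin{equation} \label{eq_crude}
  \frac{N\bigl(E^\pi_{n,\lceil\theta n\rceil}\psi\on\bigr)}{N(\psi\on)} \leq (n+1)\,r^n e^{-nu_n(\psi)} \ .
\end{equation}
So~\eqref{eq_weak} holds whenever $u_n(\psi)\to0$ along $I$.

\emph{Step 2: a mean value inequality.} For $\pi\in\cM$, define $(R_\pi u)(\psi)=\langle u(e^{i\alpha\pi}\psi)\rangle_\alpha$. We claim that, for every unit vector $\psi$,
\begin{equation} \label{eq_mean}
  \limsup_{n\to\infty}\,(u_n-R_\pi u_n)(\psi) \leq 0 \ .
\end{equation}
Fix $L$. By weak consistency and Lemma~\ref{lem_margin}, there are $c>0$ and $(j_n)$ with $\mu(\psi\on,F_{n,j_n})\geq c$ for all $n$. The Hahn--Banach theorem provides a linear functional $f$ on $\cK\on$ that vanishes on the kernel of $F_{n,j_n}$ and satisfies $|f|\leq N$ and $|f(\psi\on)|\geq c\,N(\psi\on)$. The polynomial $w(z)=f(z^S\psi\on)$ contains only powers $z^m$ with $m/n\in J_{j_n}$. It therefore factors as $w(z)=b\,z^{m_0}\prod_{l}(z-z_l)$, with at most $n/L$ factors $z-z_l$. By Jensen's formula,
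\begin{equation*}
  |w(1)| \leq 2^{n/L}\,|b|\prod_l\max\{1,|z_l|\} = 2^{n/L}\exp\bigl\langle\ln|w(e^{i\alpha})|\bigr\rangle_\alpha \ .
\end{equation*}
Since $|w(1)|\geq c\,N(\psi\on)$ and $|w(e^{i\alpha})|\leq N((e^{i\alpha\pi}\psi)\on)$, this implies
\begin{equation*}
  u_n(\psi) \leq (R_\pi u_n)(\psi)+\frac{\ln2}{L}-\frac{\ln c}{n} \ .
\end{equation*}
Letting first $n$ and then $L$ tend to infinity proves~\eqref{eq_mean}.

\emph{Step 3: $u_n\to0$ in $L^1$ of the unit sphere.} Up to an additive constant, $u_n$ is the supremum of the functions $\frac1n\ln|f(\psi\on)|$ over linear functionals with $|f|\leq N$. These are subharmonic on $\cK$, because $f(\psi\on)$ is holomorphic in $\psi$. Being continuous with values in $[-\infty,\infty)$, the function $u_n$ is subharmonic as well. We use the following compactness theorem~\cite[Theorem~4.1.9]{Hormander}. A sequence of subharmonic functions on a connected open set that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\mathrm{loc}}$. Our normalisation rules out the first alternative. By the scaling property, every subsequence of $(u_n)$ thus has a further subsequence that converges in $L^1$ of the sphere. Let $u$ be such a limit. We have to show that $u=0$.

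The map $R_\pi$ is a contraction of $L^1$ and preserves integrals. Passing to a subsequence along which $u_n-R_\pi u_n$ converges almost everywhere, we get $u\leq R_\pi u$ from~\eqref{eq_mean}. Both sides have the same integral, so $u=R_\pi u$ in $L^1$. Hence $u$ is invariant under all phase shifts, and so under the closure of $G$. This compact group is transitive, and averaging over it shows that $u$ is a constant $\kappa\leq0$. Now choose unit vectors $\psi_n$ with $u_n(\psi_n)=0$. By subharmonicity, the mean of $u_n$ over the ball of radius $\delta$ around $\psi_n$ is non-negative. Along our subsequence $u_n\to\kappa+\ln\|\cdot\|$ in $L^1_{\mathrm{loc}}$, so $0\leq\kappa+\ln(1+\delta)$. As $\delta>0$ is arbitrary, $\kappa=0$.

\emph{Step 4: conclusion.} By Step~3, $u_n\to0$ almost everywhere along some subsequence $I$, which proves the first statement. If $N$ is regular, then $u_n$ converges uniformly on the sphere to a continuous function, and this function must be zero.

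Finally, let $N$ be consistent on $\cM$. For $\pi\in\cM$, the operator
\begin{equation} \label{eq_phase}
  (e^{i\alpha\pi})\on = \id+\sum_{k=1}^n\bigl(e^{i\alpha k}-e^{i\alpha(k-1)}\bigr)E^\pi_{n,k}
\end{equation}
on $\cK\on$ has norm at most $1+2nC$, and so does its inverse. Hence $u_n(g\psi)-u_n(\psi)\to0$ for every $g\in G$ and every unit vector $\psi$. Suppose that $u_n(\psi)\leq-\varepsilon<0$ along a subsequence. By Step~3, along a further subsequence $u_n(\psi')\to0$ for some unit vector $\psi'$. But $\psi'=g\psi$ for some $g\in G$, a contradiction. So $u_n\to0$ everywhere on the sphere. Now~\eqref{eq_crude} and~\eqref{eq_superpos} give \BornF{}, since the projector $E^\pi_{n,0}$ used in~\eqref{eq_superpos} does not depend on $\pi$.
\end{proof}

The next theorem is the other direction of claim~\eqref{eq_claim2}.

\begin{theorem} \label{thm_converse}
If $\cM$ is not connecting, there is a regular norm $N$, consistent on $\cM$, such that the theory $T_N$ violates \BornF{} for a projector in $\cM$.
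\end{theorem}

\begin{proof}
By Lemma~\ref{lem_group} in the appendix, the closure $\bar G$ of $G$ is not transitive either. Fix a unit vector $\varphi$, and for $\Psi\in\cK\on$ let
\begin{equation*}
  N(\Psi)^2 = 4^{-n}\|\Psi\|^2+\int_{\bar G}\bigl|\langle(g\varphi)\on|\Psi\rangle\bigr|^2\,dg \ ,
\end{equation*}
where $dg$ is the normalised Haar measure. Combine different $n$ by an $\ell^2$-sum. This norm comes from an inner product that is invariant under $e^{i\alpha S}$ for every $\pi\in\cM$. The eigenspaces of $S$ are orthogonal in that inner product, so $N$ is consistent on $\cM$ with $C=1$. Furthermore,
\begin{equation*}
  \lim_{n\to\infty}N(\psi\on)^{1/n} = h(\psi) := \max\Bigl\{\tfrac12\|\psi\|,\ \max_{g\in\bar G}|\langle g\varphi|\psi\rangle|\Bigr\} \ .
\end{equation*}
The convergence is uniform on the sphere by Dini's theorem, applied to the increasing $L^{2n}$-norms on $\bar G$. So $N$ is regular. The function $h$ is a norm on $\cK$. It equals $1$ on the orbit $\bar G\varphi$ and is smaller on all other unit vectors, so $h/\|\cdot\|$ is not constant.

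Fix $\pi\in\cM$ other than $0$ and $\id$. We claim that, for some $\psi$, the ratio $h/\|\cdot\|$ is not constant along the curve $\sigma\mapsto e^{\sigma\pi}\psi$. Otherwise, take $\psi=\psi_1+\psi_0$ with non-zero vectors $\psi_1$ in the range and $\psi_0$ in the kernel of $\pi$. Letting $\sigma\to\pm\infty$ shows that the ratio has the same value at $\psi$, $\psi_1$ and $\psi_0$. As $\psi_1$ and $\psi_0$ can be varied independently, the ratio would be constant everywhere.

Along such a curve, $\Lambda(\sigma)=\ln h(e^{\sigma\pi}\psi)$ is locally Lipschitz. So there is a point where it is differentiable and its derivative differs from that of $\ln\|e^{\sigma\pi}\psi\|$. Moving $\psi$ along the curve and normalising it, we may assume that this point is $\sigma=0$. Then $p'=\Lambda'(0)$ differs from $p=\|\pi\psi\|^2$. Exchanging $\pi$ and $\id-\pi$ replaces these numbers by $1-p'$ and $1-p$, so we may assume $p'>p$.

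Let $p<\theta<p'$. Orthogonality of the eigenspaces gives, for $\sigma>0$,
\begin{equation*}
  \frac{N\bigl(\ind{S<\theta n}\,\psi\on\bigr)}{N(\psi\on)} \leq e^{\sigma\theta n}\,\frac{N(e^{-\sigma S}\psi\on)}{N(\psi\on)} = e^{n(\sigma\theta+\Lambda(-\sigma)-\Lambda(0))+o(n)} \ .
\end{equation*}
For small $\sigma$ this tends to zero. By~\eqref{eq_sandwich}, the margins of the events $(\psi\on,E^\pi_{n,\lceil\theta n\rceil})$ then tend to $1$. The plot consisting of these events for all large $n$ is not excluded, although $\theta>p$.
\end{proof}

Before leaving this section, we note that the last role of the inner product, that of singling out the orthogonal projectors, can be removed as well. Counting projectors, margins and consistency make sense for any idempotent maps on a vector space, with $\cH$ the algebraic direct sum.

\begin{proposition} \label{prop_inner}
Let $\cK$ be a finite-dimensional complex vector space, and let $\cM$ be a set of idempotent linear maps on $\cK$ with no common invariant subspace other than $0$ and $\cK$. If some norm is consistent on $\cM$, then there is an inner product on $\cK$, unique up to a factor, in which all elements of $\cM$ are orthogonal projectors.
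\end{proposition}

\begin{proof}
If $g\in G$ is a product of $l$ phase shifts, then $\|g\on\|_N\leq(1+2nC)^l$ by~\eqref{eq_phase}. For an eigenvalue $\lambda$ of $g$, the same bound holds for $|\lambda|^n$, so $|\lambda|\leq1$. Hence $|\operatorname{tr}g|\leq\dim\cK$ on $G$. The rest is a standard argument. The group $G$ acts irreducibly, so by Burnside's theorem it contains a basis $\{g_i\}$ of the linear maps on $\cK$. The numbers $\operatorname{tr}(gg_i)$ are linear coordinates for $g$ and are bounded on $G$. So the closure of $G$ is a compact group, and averaging over it gives an invariant inner product. By Schur's lemma this is unique up to a factor. An idempotent $\pi$ is orthogonal precisely if all maps $e^{i\alpha\pi}$ are unitary.
\end{proof}

Consider, for instance, a two-dimensional complex vector space with two decompositions into lines, the four lines being distinct. If any norm makes the postulates consistent for these two measurements, then Proposition~\ref{prop_inner} provides an inner product, and by Theorem~\ref{thm_weak} the frequencies obey~\eqref{eq_Born} for that inner product.

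\section{Returning to beliefs} \label{sec_bayes}

Frauchiger and Renner also derive the Bayesian reading of~\eqref{eq_Born}. From two assumptions on an agent's reasoning, they construct an exchangeable belief about an infinite sequence of outcomes~\cite[proof of Theorem~2]{FR}. We take a belief about infinite sequences as given, and use a standard averaging argument to show that this reading does not depend on the norm either.

Let the agent's belief be a countably additive distribution $P$ of $(Z_1,Z_2,\dots)$, where $Z_i=1$ if the $i$th system gives the outcome $\pi$ and $Z_i=0$ otherwise. Put $f_n=\frac1n\sum_{i\leq n}Z_i$. For a threshold $\theta$, each sequence determines the plot $\{(\psi\on,E^\pi_{n,\lceil\theta n\rceil}):f_n\geq\theta\}$, and likewise for $\id-\pi$. The belief is \emph{compatible} with the postulates if, for either outcome and every threshold, it gives probability zero to each measurable set of sequences whose plots are all excluded.

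\begin{corollary}
Let $N$ be consistent and $\psi$ any unit vector, or let $N$ and $\psi\in\Omega$ be as in Theorem~\ref{thm_weak}. If a belief is compatible with the postulates and $P(Z_i=1)$ does not depend on $i$, then $P(Z_1=1)=\|\pi\psi\|^2$.
\end{corollary}

\begin{proof}
In both cases~\eqref{eq_weak} holds for some infinite set $I$. Let $\theta\in(\|\pi\psi\|^2,1]$. Every sequence with $f_n\geq\theta$ for infinitely many $n\in I$ has an excluded plot, so $P(f_n\geq\theta)\to0$ along $I$. The expectation of $f_n$ equals $P(Z_1=1)$ and is at most $\theta+P(f_n\geq\theta)$. Hence $P(Z_1=1)\leq\|\pi\psi\|^2$. The same argument for $\id-\pi$ gives equality.
\end{proof}

\section{Conclusions}

The derivation of the Born rule from \Overlap{} and \Robust{} does not owe its result to the Hilbert norm. By Theorem~\ref{thm_main}, any other norm gives either the same frequencies or a contradiction. Theorems~\ref{thm_weak} and~\ref{thm_converse} show where the exponent $2$ comes from. A single notion of smallness has to serve several incompatible measurements, and other frequency laws disappear exactly when these measurements form a connecting set.

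Some assumptions remain. States are vectors in a complex linear space, systems compose by the tensor product, and perturbations are measured by a norm on that space. We make no claim about metrics unrelated to the linear structure. We have also not determined whether the logarithm in~\eqref{eq_main} is necessary.

\appendix
\section*{Appendix}

The following bounds on binomial tails enter the proof of Theorem~\ref{thm_main}. They are direct consequences of published inequalities.

\begin{lemma} \label{lem_binomial}
Let $0<p<1$, $0\leq k\leq n$, $q=k/n$ and $a^2=\sum_{j\geq k}\binom{n}{j}p^j(1-p)^{n-j}$. Define $x\geq0$ by $x^2=n\bigl(q\ln\frac{q}{p}+(1-q)\ln\frac{1-q}{1-p}\bigr)$. If $q\leq p$ then $a^2\geq\frac12$. If $q>p$ then
\begin{equation*}
  \frac{e^{-x^2}}{4(1+x)} \leq a^2 \leq e^{-x^2} \leq e^{-2n(q-p)^2} \ .
\end{equation*}
\end{lemma}

\begin{proof}
The upper bounds are Theorem~1 of~\cite{Hoeffding}. For $k=0$ we have $a=1$, and for $k=n$ we have $a^2=e^{-x^2}$. Let $Q(y)$ be the probability that a standard normal variable exceeds $y$. For $1\leq k\leq n-1$, the inequality of Zubkov and Serov~\cite{ZS} states that
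\begin{equation*}
  a^2 \geq Q\bigl(\operatorname{sgn}(q-p)\,\sqrt2\,x\bigr) \ .
\end{equation*}
For $q\leq p$ the right hand side is at least $\frac12$. For $y\geq0$, Birnbaum's inequality~\cite{Birnbaum} gives $Q(y)\geq2|Q'(y)|/(y+\sqrt{y^2+4})\geq|Q'(y)|/(1+y)$. Setting $y=\sqrt2\,x$ and using $|Q'(y)|\geq0.39\,e^{-y^2/2}$ yields the remaining bound.
\end{proof}

The last lemma, needed for Theorem~\ref{thm_converse}, is a standard fact of Lie theory.

\begin{lemma} \label{lem_group}
Let $\cM$ be a set of orthogonal projectors on a finite-dimensional Hilbert space that is closed under $\pi\mapsto\id-\pi$, and let $G$ be generated by their phase shifts. If the closure of $G$ is transitive on the unit sphere, then so is $G$.
\end{lemma}

\begin{proof}
The group $G$ is arcwise connected, and hence a connected Lie subgroup of the unitary group~\cite{Yamabe}. Its Lie algebra consists of anti-Hermitian operators, so it is the direct sum of its centre and a compact semisimple algebra. If the closure of $G$ is transitive, then $G$ acts irreducibly. By Schur's lemma the centre then consists of the generators of global phases. By Weyl's theorem, a connected Lie group with a compact semisimple Lie algebra is compact. So $G$ is the product of such a group and the global phases. It is therefore compact and equal to its closure.
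\end{proof}

\end{document}
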